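\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Cov}{\operatorname{Cov}}

\title{Attaining the One-half Bound for Random-order Contention Resolution in Graphs with Small Edge Values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
One-sided differential equation bounds show that no random-order contention resolution scheme for graph matchings is more than $1/2$-selectable. We prove that exactly $1/2$ is attained on every simple graph, bipartite or not, provided that no edge value exceeds an absolute constant. Previously it was known only that $1/2$ is approached as the edge values tend to zero. The greedy scheme used for that result does not attain $1/2$, and we determine the order of its loss. Our proof computes the first correction to the differential equation on an arbitrary graph and cancels its negative part by postponing the larger edges. The case of unrestricted edge values is not settled here.
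\end{abstract}

\section{Introduction}\label{sec:intro}

Let $G=(V,E)$ be a finite simple graph. A \textbf{fractional matching} is a vector $x\in[0,1]^E$ with $\sum_{e\ni v}x_e\le 1$ for each $v\in V$. It is \textbf{$1$-regular} if equality holds at every vertex. Suppose that each edge $e$ is independently \textbf{active} with probability $x_e$, and that the edges arrive in a uniformly random order. A \textbf{random-order contention resolution scheme} (RCRS) knows $G$ and $x$ in advance. When an edge arrives, the scheme learns whether it is active and irrevocably decides whether to select it. The selected edges must be active and must form a matching. The scheme is \textbf{$c$-selectable} if every edge $e$ is selected with probability at least $cx_e$.

Our running example is $K_{n,n}$ with $x_e=1/n$. Give the edges independent uniform arrival times in $[0,1]$, and select an active edge whenever possible. For large $n$, the proportion $q(t)$ of unmatched vertices follows the differential equation
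\begin{equation}\label{eq:ode}
q'(t)=-q(t)^2,\qquad q(0)=1,
\end{equation}
whose solution is $q(t)=1/(1+t)$. An active edge is therefore selected with probability about $\int_0^1q^2=1/2$. For an arbitrary scheme, \eqref{eq:ode} becomes a differential inequality. Bennett and MacRury \cite{BM} developed their one-sided differential equation method for such situations, and MacRury, Ma and Grammel \cite{MMG} used it to prove that no RCRS beats $1/2$ asymptotically on this example.

It is natural to ask whether the differential equation gives the true answer: \emph{does every input admit a $1/2$-selectable RCRS?} We prove that it does whenever all edge values are below an absolute constant. This is a partial answer, and we obtain no new bound for inputs with large edge values.

Equation \eqref{eq:ode} treats the two endpoints of an edge as independent. In a general graph they compete for their common neighbours, so they can be negatively correlated. Even a tiny loss of this kind matters for an exact guarantee. Indeed, if $x$ is $1$-regular and each edge receives its share $x_e/2$, then each vertex finishes unmatched with probability $1/2$, which is precisely what \eqref{eq:ode} needs at time $1$. There is no spare capacity from which to pay for an error term.

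We find the required capacity in the first correction to \eqref{eq:ode}. An edge cannot block itself, and this gives $e$ an advantage of order $x_e$. Spending this advantage to postpone $e$ makes a vertex $u$ more available, by an amount of order
\[
\sigma_u:=\sum_{e\ni u}x_e^2.
\]
On the other hand, the loss on an edge $uv$ is controlled by the weighted walks from $u$ to $v$ of length at least two. For each length, their total weight is at most $(\sigma_u+\sigma_v)/2$. Thus gain and loss have the same order, and we show that the gain has the larger constant.

\subsection{Earlier Work and Motivating Applications}

Online contention resolution schemes were introduced by Feldman, Svensson and Zenklusen \cite{FSZ}. They convert fractional solutions into online algorithms, and are closely tied to prophet inequalities against an ex-ante relaxation \cite{LS}. For matchings in general graphs under random edge arrivals, the guarantee was raised from $0.432$ \cite{BGMMS} to $0.45$ \cite{PRSW} and then to $0.474$ \cite{MMG}, with a slightly better constant for bipartite graphs. See \cite{FLW} for a recent summary.

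The closest result to ours is due to Ma, MacRury and Nuti \cite{MMN}. They show that the greedy scheme is $(1/2-o(1))$-selectable as $\max_e x_e\to0$. That statement does not give $1/2$ on any particular input. In Section~\ref{sec:greedy} we show that, for greedy, the error term can indeed be a loss.

Several of our tools are borrowed. Attenuating an edge so that it is selected at a prescribed rate goes back to Ezra, Feldman, Gravin and Tang \cite{EFGT}, and its continuous-time form to MacRury and Ma \cite{MM}. Attenuation depending on $x_e$ is used in \cite{BGMMS,PRSW}, and reductions to $1$-regular inputs in \cite{Fu,MMG}. Following paths with decreasing arrival times is standard in the analysis of random greedy processes \cite{Spencer}. Our covariance equation is a version of the linear noise approximation \cite{Kurtz}, and we use Cartier's formula for cumulants in terms of roots of unity (see \cite{Percus}). The new ingredients are an entrywise error bound for the covariance on an arbitrary graph, and a choice of selection rates which compensates every edge simultaneously.

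\section{Main Theorem}

\begin{theorem}\label{thm:main}
There is an absolute constant $\theta_0>0$ with the following property. Let $x$ be a fractional matching of a finite simple graph with $\max_e x_e\le\theta_0$. Then there is an RCRS which selects each edge $e$ with probability exactly $x_e/2$.
\end{theorem}

\begin{Remark}[Optimality]
The hard instances of \cite{MMG} satisfy the hypothesis once $n\ge1/\theta_0$. Hence $1/2$ is the optimal selectability for this class of inputs.
\end{Remark}

\begin{Remark}[The Constant]
The constant $\theta_0$ depends on neither the size nor the structure of the graph. It could be extracted from the proof, but the resulting value would be very small. Our scheme is defined through exact probabilities, and we make no claim about its running time.
\end{Remark}

We record the usual consequence for the prophet secretary problem.

\begin{corollary}[of Theorem~\ref{thm:main}]
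Suppose that the edges of a simple graph have independent nonnegative weights with known distributions and finite means, revealed in a uniformly random order. Fix a rule for breaking ties, and suppose that each edge lies in the maximum-weight matching with probability at most $\theta_0$. Then some online algorithm obtains, in expectation, at least half the expected weight of that matching.
\end{corollary}

\begin{proof}
Let $x_e$ be the probability that $e$ lies in the maximum-weight matching. Declare $e$ active when its weight $w_e$ is in its top $x_e$-quantile, randomizing at an atom if needed, and run the scheme of Theorem~\ref{thm:main}. The scheme sees $w_e$ only through the activity of $e$, so it earns $\frac12\sum_e\E[w_e\mathbf 1_{e\text{ active}}]$. Among events of probability $x_e$, the activity of $e$ carries the largest expected value of $w_e$. The sum is therefore at least the expected optimum.
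\end{proof}

\section{Proving Theorem~\ref{thm:main}}\label{sec:proof}

Throughout, $\theta\le1/2$ is an upper bound on the edge values, and
\[
q=q(t):=\frac1{1+t},\qquad \ell=\ell(t):=\ln(1+t).
\]
We first describe a family of schemes. The \emph{probabilistic part} of the proof estimates the probability that both ends of an edge are available. The \emph{deterministic part} finds selection rates which stay below this estimate and still integrate to $1/2$.

\subsection{The Scheme}\label{sec:scheme}

We may assume that $x$ is $1$-regular. To see this, take $N\ge 1+1/\theta$ copies of $G$. For each $v$, join every two copies of $v$ by an edge of value $(1-\sum_{e\ni v}x_e)/(N-1)$. The new graph is simple and its values are at most $\theta$. A scheme for it gives a scheme for $G$ by simulating all edges outside the first copy. We also discard edges of value zero.

Let $X$ be the symmetric matrix with entries $X_{uv}=x_{uv}$ on edges and $0$ elsewhere. It is doubly stochastic, so its operator norm is $1$. Note that $(X^2)_{uu}=\sigma_u\le\theta$, and that every entry of $X^k$ is at most $\theta$ when $k\ge1$. Writing $(X^k)_{uv}$ as the inner product of row $u$ of $X$ with $X^{k-2}$ applied to row $v$, we get, for $k\ge2$,
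\begin{equation}\label{eq:walks}
(X^k)_{uv}\le\sqrt{\sigma_u\sigma_v}\le\frac{\sigma_u+\sigma_v}2,
\qquad
\sum_vx_{uv}(X^k)_{uv}=(X^{k+1})_{uu}\le\sigma_u.
\end{equation}

By sampling and sorting uniform random variables, the scheme may regard the arrival times as independent and uniform in $[0,1]$. Fix measurable \textbf{attenuation functions} $a_e:[0,1]\to[0,1]$. An active edge $e$ arriving at time $t$ \textbf{rings} with probability $a_e(t)$, independently of everything else. The scheme selects a ringing edge if both its ends are unmatched. The ring times $T_e$ are independent, where $T_e=\infty$ if $e$ never rings, and
\[
F_e(t):=\Pr(T_e\le t)=x_e\int_0^ta_e(s)\,ds.
\]

Let $Z_u(t)$ indicate that $u$ is unmatched at time $t$, and put $p_u(t):=\E Z_u(t)$. For $e=uv$, let $\kappa_e(t)$ be the probability that $u$ and $v$ are both unmatched at time $t$ when the process is run on $G-e$. The runs on $G$ and $G-e$ agree until $e$ rings. Hence
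\begin{equation}\label{eq:basic}
\Pr(e\text{ is selected by time }t)=x_e\int_0^ta_e\kappa_e\,ds,
\qquad
\E[Z_uZ_v]=(1-F_e)\kappa_e.
\end{equation}

Condition on which edges have been selected by time $t$, and when. This fixes the ring times of those edges. For every other edge, it says only that the edge did not ring while both its ends were unmatched. So the remaining ring times stay independent, and an edge with two unmatched ends is selected at rate
\[
h_e(t):=\frac{x_ea_e(t)}{1-F_e(t)}\le2x_e.
\]

Given bounded measurable \textbf{target rates} $c_e(t)\ge0$, we choose the attenuation functions to satisfy
\begin{equation}\label{eq:fixed}
a_e(t)=\min\{1,\ c_e(t)/\kappa_e(t)\}.
\end{equation}
Such a choice exists. We always have $\kappa_e\ge1/16$, since with at least this probability no edge adjacent to $e$ is active. Moreover, replacing $a$ by $\tilde a$ changes $\kappa_e(t)$ by at most $\sum_f\int_0^t|a_f-\tilde a_f|$. Picard iteration therefore gives a solution of \eqref{eq:fixed}. Each $\kappa_e$ is continuous. By \eqref{eq:basic}, $e$ is selected at rate exactly $x_ec_e(t)$ as long as $\kappa_e(t)\ge c_e(t)$.

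\subsection{The Probabilistic Part}

Absolute values and inequalities between matrices are entrywise. Define
\[
C_{uv}(t):=\Cov(Z_u,Z_v),\qquad
M_{uvw}(t):=\E\big[(Z_u-p_u)(Z_v-p_v)(Z_w-p_w)\big].
\]

\begin{lemma}\label{lem:third}
Put $B:=e^{6X}$. For any attenuation functions, any $t\le1$, and any vertices $u,v,w$, not necessarily distinct,
\[
|M_{uvw}(t)|\le64\sum_zB_{uz}B_{vz}B_{wz}.
\]
Consequently, $\sum_wx_{uw}|M_{uwv}(t)|\le64e^6\theta\,(B^2)_{uv}$.
\end{lemma}

\begin{proof}
Take three independent copies of the process, indexed by $j=0,1,2$. Let $\zeta=e^{2\pi i/3}$ and $W_u:=\sum_j\zeta^jZ_u^{(j)}(t)$. Then $|W_u|\le1$. Subtracting $p_u$ from each $Z_u^{(j)}$ does not change $W_u$, so expanding the product gives $\E[W_uW_vW_w]=3M_{uvw}$.

Let $\mathcal F$ record, for each edge, the unordered triple of its ring times. Given $\mathcal F$, the assignments of these times to the copies are uniform, and independent for different edges. In particular, $\E[W_u\mid\mathcal F]=0$. Call a path \textbf{descending} if one can pick a finite ring time for each of its edges so that the times decrease along the path. Call it \textbf{monotone} if it is descending in one of its two directions. Let $D_u$ be the set of vertices reached from $u$ by descending paths, including $u$ itself. This set is determined by $\mathcal F$.

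Whether a ringing edge is selected depends only on whether adjacent edges that rang earlier were selected. Iterating this, we see that $W_u$ is determined by the ring times of the edges inside $D_u$. If one of $D_u,D_v,D_w$ is disjoint from the other two, it follows that $\E[W_uW_vW_w\mid\mathcal F]=0$. Thus $3|M_{uvw}|$ is at most the probability that one of the three sets meets both of the others.

Suppose that $D_v$ meets $D_u$ and $D_w$. Then there are paths from $u$ to $v$ and from $w$ to $v$, each consisting of at most two monotone pieces. Follow the second path from $w$ until it first meets the first path, at a vertex $z$. We obtain three edge-disjoint, possibly trivial, paths from $z$ to $u$, $v$ and $w$, each consisting of at most two monotone pieces.

The density of $T_e$ on $[0,1]$ is at most $x_e$. So a given path with $k$ edges is monotone with probability at most $2\cdot3^k\prod_e x_e/k!$, and these events are independent for edge-disjoint paths. Summing over a two-piece path from $z$ to $u$ gives at most $4(e^{3X}e^{3X})_{uz}=4B_{uz}$. Hence $D_v$ meets both other sets with probability at most $64\sum_zB_{uz}B_{vz}B_{wz}$. A union bound over the three cases proves the first claim.

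For the second, note that $\sum_wx_{uw}B_{wz}\le\theta\sum_wB_{wz}=e^6\theta$.
\end{proof}

We will use a comparison principle for a linear system which is cooperative in the sense of \cite{BM}. Suppose that $R$ is an absolutely continuous matrix function on a subinterval $[0,t]$ of $[0,1]$, with $R(0)=0$ and
\[
|R'|\le K\big(|R|+X|R|+|R|X\big)+\varepsilon Ke^{KX}
\]
almost everywhere. The map $Y\mapsto K(Y+XY+YX)$ preserves entrywise inequalities. Iterating the integral form of the hypothesis therefore bounds $|R|$ by the solution of the corresponding equation:
\begin{equation}\label{eq:comparison}
|R(t)|\le\varepsilon K\int_0^te^{Ks}e^{K(2s+1)X}\,ds\le\varepsilon t\,Ke^Ke^{3KX}.
\end{equation}

We next find the equation satisfied by $C$. Since a vertex is lost exactly when an incident edge is selected, we have for almost every $t$ and all $u,v$, including $u=v$,
\[
C_{uv}'=\Gamma_{uv}-\sum_wh_{uw}\Cov(Z_uZ_w,Z_v)-\sum_wh_{vw}\Cov(Z_vZ_w,Z_u).
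\]
Here $\Gamma_{uv}:=\sum_{e\supseteq\{u,v\}}x_ea_e\kappa_e$ corrects for the selections which are counted in both sums. Expanding about the means gives
\begin{equation}\label{eq:cov}
\begin{split}
C_{uv}'=\Gamma_{uv}&-\sum_wh_{uw}\big(p_wC_{uv}+p_uC_{wv}+M_{uwv}\big)\\
&-\sum_wh_{vw}\big(p_wC_{uv}+p_vC_{uw}+M_{vwu}\big).
\end{split}
\end{equation}
Now $0\le\Gamma\le I+X$ and $h_e\le2x_e$. By Lemma~\ref{lem:third} and \eqref{eq:comparison}, there is an absolute constant $K_0$ such that, for any attenuation functions,
\begin{equation}\label{eq:crude}
|C(t)|\le K_0e^{K_0X}.
\end{equation}
Each off-diagonal entry of $e^{KX}$ is at most $\theta e^K$. Together with \eqref{eq:basic} and $F_e\le\theta$, this shows that for each edge $e=uv$,
\begin{equation}\label{eq:crude2}
C_{uv}=O(\theta)\qquad\text{and}\qquad\kappa_e=p_up_v+O(\theta).
\end{equation}

We need the next term of this expansion. For $j\ge0$ and $k\ge2$, define
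\[
R_j(t):=\int_0^t\frac{(\ell(t)-\ell(s))^j}{j!}\,ds=\sum_{i>j}\frac{\ell^i}{i!},
\qquad
g_k(t):=(-2)^{k-1}\big(R_{k-1}-2R_k\big).
\]
The series follows from the substitution $s=e^y-1$. In particular, $R_0=t$ and $R_1=t-\ell$.

\begin{lemma}\label{lem:expansion}
For each $L\ge1$ there are $K\ge1$ and $\theta_1>0$ such that the following holds when $\theta\le\theta_1$. Suppose that $|a_f\kappa_f-q^2|\le L\theta$ almost everywhere on $[0,t]$, for every edge $f$. Then for every edge $e=uv$, at time $t$,
\[
\Big|\kappa_e-p_up_v-q^2\Big(2\ell x_e+\sum_{k\ge2}g_k(X^k)_{uv}\Big)\Big|\le K\theta t\,(e^{KX})_{uv}.
\]
\end{lemma}

\begin{proof}
Implicit constants in this proof depend only on $L$. By \eqref{eq:basic} and $1$-regularity, $p_u=q+O(\theta)$ on $[0,t]$. For $e=uv$, \eqref{eq:crude2} then gives $\E[Z_uZ_v]=q^2+O(\theta)$. Since $h_e\E[Z_uZ_v]=x_ea_e\kappa_e$ and $q\ge1/2$, we get
\begin{equation}\label{eq:hazard}
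h_e=x_e(1+O(\theta)).
\end{equation}
Substitute these estimates into \eqref{eq:cov}. Use \eqref{eq:crude} for the errors in the coefficients, and Lemma~\ref{lem:third} for the terms involving $M$. For some $K_1=K_1(L)$ we obtain
\[
\big|C'-q^2(I+X)+2qC+qXC+qCX\big|\le\theta K_1e^{K_1X}.
\]
With zero initial condition, the corresponding equation without an error term is solved by
\[
C^\circ(t)=q(t)^2\int_0^t(I+X)e^{-2(\ell(t)-\ell(s))X}\,ds
=q^2\Big(tI+(2\ell-t)X+\sum_{k\ge2}g_kX^k\Big).
\]
Applying \eqref{eq:comparison} to $C-C^\circ$ gives $|C-C^\circ|\le\theta tK_2e^{K_2X}$ for some $K_2=K_2(L)$. Finally, $(1-F_e)^{-1}=\exp\int_0^th_e$. So \eqref{eq:basic} and \eqref{eq:hazard} yield
\[
\kappa_e=(p_up_v+C_{uv})\exp\int_0^th_e\,ds=p_up_v+C_{uv}+q^2tx_e+O(\theta tx_e).
\]
Replacing $C_{uv}$ by $C^\circ_{uv}$ completes the proof.
\end{proof}

The term $2\ell x_e$ is the advantage described in Section~\ref{sec:intro}. We now bound the terms which work against it. Comparing the series term by term shows that $R_k\le R_{k-1}\ell/(k+1)$. As $\ell\le\ln2$, it follows that $g_k\ge0$ for odd $k$. For even $k$,
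\begin{equation}\label{eq:gk}
g_k\ge-2^{k-1}R_{k-1}\ge-2(t-\ell)\lambda_k,
\qquad\text{where}\quad\lambda_k:=\frac{2(2\ln2)^{k-2}}{k!}.
\end{equation}
Set $\lambda_k:=0$ for odd $k$. Since $\cosh(2\ln2)=17/8$,
\begin{equation}\label{eq:lambda}
\sum_{k\ge2}\lambda_k=\frac{2(17/8-1)}{(2\ln2)^2}<1.175.
\end{equation}

\subsection{The Deterministic Part}

We will postpone each edge in proportion to its value, according to a function $\Phi$. We will also advance each edge in proportion to the loss it suffers, according to a function $\Psi$. Because $\Phi$ and $\Psi$ must vanish at time $1$, the key step below solves a differential equation backwards in time. Derivatives are taken from the right.

\begin{lemma}\label{lem:profile}
There are $\gamma>0$ and continuous, piecewise smooth functions $\Phi\ge\Psi\ge0$ on $[0,1]$, both vanishing at $0$ and at $1$, such that for all $t\in[0,1)$,
\begin{align}
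2\ell q^2+\Phi'&\ge\gamma,\label{eq:P1}\\
2q(\Phi-\Psi)-\Psi'-\tfrac{12}5(t-\ell)q^2&\ge\gamma t.\label{eq:P2}
\end{align}
\end{lemma}

\begin{proof}
Define
\begin{gather*}
P(t):=\frac95\int_t^1\ell q^2\,ds=\frac95\Big((1+\ell)q-\frac{1+\ln2}2\Big),\qquad
\eta(t):=\frac52(t-\ell),\\
r(t):=\eta(t)-2(1+t)P(t),\qquad \Psi_0(t):=q(t)^2\int_t^1r(s)\,ds.
\end{gather*}
Differentiation gives
\begin{equation}\label{eq:psi0}
\Psi_0'=2q(P-\Psi_0)-\eta q^2.
\end{equation}
It also gives $\big((1+t)^2(P-\Psi_0)\big)'=\eta-\frac95\ell$, and so
\[
P(t)-\Psi_0(t)=q(t)^2\int_t^1\Big(\frac{43}{10}\ell(s)-\frac52s\Big)ds.
\]
The integrand is concave, vanishes at $0$, and is positive at $1$. Thus $\Psi_0\le P$. Moreover,
\begin{equation}\label{eq:margin}
\Psi_0(0)=\frac9{10}(1-\ln2)-\Big(\frac{43}{10}(2\ln2-1)-\frac54\Big)<0.28-0.41<0.
\end{equation}

The function $r$ is convex, with $r(0)<0<r(1)$. It therefore has a single zero $s_1$. The integral $\int_t^1r$ increases on $[0,s_1]$ and is positive on $[s_1,1)$. By \eqref{eq:margin}, there is $t_0\in(0,s_1)$ such that $\Psi_0(t_0)=0$ and $\Psi_0\ge0$ on $[t_0,1]$. Choose $\delta\in(0,t_0)$ small enough that $2P(\delta)>\eta(\delta)$, and set
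\[
\Phi(t):=P(t)\min\{1,t/\delta\},\qquad
\Psi(t):=\begin{cases}0,&t\le t_0,\\ \Psi_0(t),&t\ge t_0.\end{cases}
\]
These functions vanish at $0$ and $1$, and $\Phi\ge\Psi\ge0$.

The left side of \eqref{eq:P1} is at least $P(\delta)/\delta$ on $[0,\delta)$, and equals $\ell q^2/5$ on $[\delta,1)$. For \eqref{eq:P2} there are three ranges.
\begin{itemize}
\item On $[0,\delta)$, convexity gives $\eta(t)\le t\eta(\delta)/\delta$. So the left side is at least $q^2(2P(\delta)-\eta(\delta))t/\delta$.
\item On $[\delta,t_0)$, the left side is at least $-q^2r(t)$. This is bounded away from zero because $t_0<s_1$.
\item On $[t_0,1)$, the left side equals $(t-\ell)q^2/10$ by \eqref{eq:psi0}.
\end{itemize}
Both inequalities follow for a sufficiently small $\gamma>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\Phi,\Psi,\gamma$ from Lemma~\ref{lem:profile}, and let $L:=1+\sup(|\Phi'|+|\Psi'|)$. Take $K$ and $\theta_1$ from Lemma~\ref{lem:expansion} for this $L$, and let $K':=50Ke^K$. All of these are absolute constants. Set
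\[
\theta=\theta_0:=\min\Big\{\theta_1,\ \frac1{8L},\ \frac\gamma{2K'}\Big\}.
\]
For $k\ge2$ and $e=uv$, define
\[
\mu_k:=\frac56\lambda_k+\frac1{50}\,e^{-K}\frac{K^k}{k!},
\qquad
\rho_e:=\sum_{k\ge2}\mu_k(X^k)_{uv}.
\]
By \eqref{eq:lambda} we have $\sum_k\mu_k\le1$. So \eqref{eq:walks} gives
\begin{equation}\label{eq:rho}
\rho_{uv}\le\frac{\sigma_u+\sigma_v}2\le\theta,
\qquad
\sum_vx_{uv}\rho_{uv}\le\sigma_u.
\end{equation}
The two parts of $\mu_k$ cover the main loss \eqref{eq:gk} and the error in Lemma~\ref{lem:expansion}, respectively:
\begin{equation}\label{eq:cover}
\sum_{k\ge2}g_k(X^k)_{uv}\ge-\frac{12}5(t-\ell)\rho_e,
\qquad
K(e^{KX})_{uv}\le K'(x_e+\rho_e).
\end{equation}

We run the scheme of Section~\ref{sec:scheme} with target rates
\[
c_e(t):=q(t)^2-x_e\Phi'(t)+\rho_e\Psi'(t).
\]
These are positive, since $|c_e-q^2|\le L\theta\le1/8$. They satisfy
\begin{equation}\label{eq:integral}
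\int_0^tc_e\,ds=1-q(t)-x_e\Phi(t)+\rho_e\Psi(t).
\end{equation}

Let $t\le1$ be maximal such that $\kappa_f\ge c_f$ on $[0,t)$ for every edge $f$. Suppose for the sake of contradiction that $t<1$. By \eqref{eq:fixed}, we have $a_f\kappa_f=c_f$ on $[0,t)$, so Lemma~\ref{lem:expansion} applies at time $t$. Also, \eqref{eq:basic}, \eqref{eq:integral} and \eqref{eq:rho} show that each vertex $u$ satisfies
\[
p_u=q+\sigma_u\Phi-\Psi\sum_vx_{uv}\rho_{uv}\ge q+\sigma_u(\Phi-\Psi).
\]
As $\Phi\ge\Psi$, it follows for each edge $e=uv$ that
\[
p_up_v\ge q^2+q(\sigma_u+\sigma_v)(\Phi-\Psi)\ge q^2+2q(\Phi-\Psi)\rho_e.
\]
Combining this with Lemma~\ref{lem:expansion} and \eqref{eq:cover}, we get at time $t$
\begin{align*}
\kappa_e-c_e&\ge x_e\big(2\ell q^2+\Phi'-K'\theta t\big)\\
&\qquad+\rho_e\big(2q(\Phi-\Psi)-\Psi'-\tfrac{12}5(t-\ell)q^2-K'\theta t\big)\\
&\ge\gamma x_e/2>0.
\end{align*}
The last line uses \eqref{eq:P1}, \eqref{eq:P2} and $K'\theta\le\gamma/2$. There are finitely many edges, each $\kappa_e$ is continuous, and each $c_e$ is right-continuous. So the inequalities $\kappa_e\ge c_e$ all persist slightly beyond $t$, contradicting its maximality.

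Thus $a_e\kappa_e=c_e$ on $[0,1)$ for every $e$. By \eqref{eq:basic} and \eqref{eq:integral}, the edge $e$ is selected with probability $x_e(1-q(1))=x_e/2$.
\end{proof}

\section{Recovering a Version of the Theorem of Ma, MacRury and Nuti}\label{sec:greedy}

The same estimates apply to the \textbf{greedy} scheme, in which every $a_e$ is identically $1$. They recover the guarantee of \cite{MMN} for $1$-regular inputs, with an error that is linear in $\theta$. They also show that this order of error cannot be improved, so greedy cannot be used in Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:greedy}
On a $1$-regular fractional matching of a simple graph with values at most $\theta$, greedy selects each edge $e$ with probability $x_e(1/2+O(\theta))$. Moreover, there is an absolute constant $c>0$ such that, for every large integer $n$ and $\theta=1/n$, greedy is not $(1/2-c\theta)$-selectable on some such input.
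\end{theorem}

\begin{proof}
By \eqref{eq:basic} and \eqref{eq:crude2}, we have $p_u'=-p_u\sum_vx_{uv}p_v+O(\theta)$. Comparing with \eqref{eq:ode} by Gr\"onwall's inequality gives $\delta_u:=p_u-q=O(\theta)$, uniformly in $u$. Hence $\kappa_e=q^2+O(\theta)$. This proves the first claim, and shows that Lemma~\ref{lem:expansion} applies to greedy.

For the second claim, take vertices $u,v,w_1,\dots,w_n$. Give $uv$ the value $\theta^2$, and give each $uw_i$ and $vw_i$ the value $(1-\theta^2)\theta$. Make this input $1$-regular as in Section~\ref{sec:scheme}, using $n^2+1$ copies, so that the new edges have values at most $\theta^2$.

Call the copies of $u$ and $v$ \textbf{hubs}. Every other vertex $y$ has $\sigma_y\le3\theta^2$. At each vertex, the edges leading to hubs have total value at most $2\theta$. So for $k\ge3$ and all $y,z$, \eqref{eq:walks} gives
\[
(X^k)_{yz}\le\sum_wx_{yw}\sqrt{\sigma_w\sigma_z}=O(\theta^{3/2}).
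\]
The sum $\sum_k|g_k|$ is bounded. Summing the estimate of Lemma~\ref{lem:expansion} over the edges at a vertex $y$, we therefore get
\[
\delta_y'=-q\delta_y-q\sum_zx_{yz}\delta_z-2\ell q^2\sigma_y+O(\theta^{3/2}).
\]
The hubs contribute only $O(\theta^2)$ to the sum over $z$. Gr\"onwall's inequality now shows that $\delta_y=O(\theta^{3/2})$ for all $y$ which are not hubs. For a hub, the same equation then gives $\delta_y\le O(\theta^{3/2})$.

Since $(X^2)_{uv}=\theta+O(\theta^3)$, a final application of Lemma~\ref{lem:expansion} yields
\[
\kappa_{uv}\le q^2+q^2g_2\theta+O(\theta^{3/2}).
\]
But $g_2=-2(R_1-2R_2)\le-2(t-\ell)(1-2\ell/3)$, which is negative for $t\in(0,1]$. Integrating over $[0,1]$ completes the proof.
\end{proof}

\end{document}
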